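\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\zn}[1]{\|#1\|_{\mathcal Z}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Pietsch correspondence for traces]{Pietsch correspondence for traces on operator bimodules over arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Pietsch correspondence to all traces on all bimodules of locally measurable operators over an arbitrary von Neumann algebra $\cM$. The type III summand carries no traces. On the other summands, traces correspond bijectively to $\frac12S_+$-invariant functionals on a shift-monotone space of centre-valued sequences. When $\cM$ is semifinite and $\sigma$-finite, these spaces also classify the bimodules. The proof shows that $[E,F]=[EF,\cM]$ for any two bimodules. Combined with a recent theorem of J.~Wang, it shows that every element of $[E,F]$ is a sum of two commutators, which is best possible. We also obtain the Levitina--Usachev description of symmetric functionals without the assumption of $\tau$-compactness.
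\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a von Neumann algebra and let $LS(\cM)$ be the $*$-algebra of locally measurable operators affiliated with it (see Section~\ref{prel}). A \emph{bimodule} is a linear subspace $E\subset LS(\cM)$ with $\cM E\cM\subset E$. A \emph{trace} is a unitarily invariant linear functional on $E$; no continuity is required. Two-sided ideals of $\cM$ are bimodules, and so are Calkin spaces of $\tau$-measurable operators for any faithful normal semifinite trace $\tau$.

For $\cM=B(H)$, Calkin \cite{Calkin} described the ideals in terms of singular values. Pietsch \cite{P90,PI,PIII} showed that the singular values with indices $2^n$ suffice. Ideals correspond to shift-monotone sequence spaces, and traces correspond to functionals invariant under $\frac12S_+$, where $S_+$ is the right shift. See \cite{SSUZ,PT} for applications.

Levitina and Usachev \cite[Theorem 3.8, Corollary 4.10]{LU} carried this construction over to semifinite algebras. They match Calkin spaces with shift-monotone spaces of scalar sequences, and symmetric functionals with $\frac12S_+$-invariant functionals. Three restrictions remain there. The algebra must be atomless, or atomic with atoms of equal trace; this is also the setting of \cite{LU2}. The operators on which the functionals act must be $\tau$-compact. Finally, only symmetric functionals on Calkin spaces are described. If the centre is nontrivial, a bimodule need not be a Calkin space and a trace need not be symmetric, and the scalar correspondence fails for such traces \cite[Remark 4.7]{LU}.

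Describing all traces on $E$ amounts to describing the span $[E,\cM]$ of commutators. For ideals of $B(H)$ this was done by Dykema, Figiel, Weiss and Wodzicki \cite{DFWW}. They proved that $[E,F]=[EF,B(H)]$ and that each element of this space is a sum of four commutators, or of three if $F=B(H)$. Dykema and Kalton \cite{DK} treated bimodules over type II factors with separable predual, with a larger bound for the number of commutators; see also Fack \cite{Fack}.

In the present paper we remove all three restrictions by letting the sequences take values in the centre. Bimodules and traces split along the type decomposition of $\cM$, and we show that the type III summand carries no nonzero traces. Put $\I=\Z_+$ if $\cM$ is of type I and $\I=\Z$ if $\cM$ is of type II, and let $T$ be the extended centre-valued trace. We attach to each bimodule $E$ a shift-monotone space $E(\I)$ of centre-valued sequences. Our main result, Corollary~\ref{main}, states that
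$$
\phi(X)=\theta\Big(\big\{2^{-n}\,T(X_{n+1}-X_n)\big\}_{n\in\I}\Big),\qquad X\in E,
$$
defines a bijection $\theta\mapsto\phi$ from the $\frac12S_+$-invariant functionals on $E(\I)$ onto \emph{all} traces on $E$. Here $\{X_n\}$ is any dyadic approximation of $X$. There is no hypothesis on $E$, on the centre, or on separability. Theorem~\ref{spaces} gives the accompanying bijection between bimodules and shift-monotone spaces for $\sigma$-finite algebras, and its substitute for all others.

The correspondence rests on Theorem~\ref{comm}. For every von Neumann algebra and all bimodules $E,F$, it gives
$$
[E,F]=[EF,\cM]=\big\{[Y_1,Z_1]+[Y_2,Z_2]:\ Y_i\in E,\ Z_i\in F\big\}.
$$
The number two is optimal, and it improves the bounds of \cite{DFWW,DK} already for factors. It uses the recent preprint of Wang \cite{Wang}, which builds on \cite{SWZ}. Nothing else in the paper depends on these preprints: the theorem of Fack and de la Harpe \cite{FH} gives the same results with twenty commutators in place of two.

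Dyadic approximations and the operator $\frac12S_+$ are due to Pietsch. Block tridiagonal forms with geometrically growing blocks are a tool from the work of Weiss and from \cite{DFWW}, and the theorem of Fack and de la Harpe is applied to blocks in \cite{DK}. Our proof adapts these ideas to centre-valued dimensions. Its main steps split a trace-free operator into exactly two block diagonal operators with trace-free blocks, and remove the part of uncountable rank. We do not consider the correspondence of $\Delta$-norms from \cite[Section 5]{LU}.

Section~\ref{prel} contains the preliminaries. In Section~\ref{sec_spaces} we prove the correspondence for bimodules, and in Section~\ref{sec_traces} the results on traces and commutators. In Section~\ref{sec_sym} we return to symmetric functionals.

\section{Preliminaries}\label{prel}

We refer to \cite{Dix,Ta} for von Neumann algebras, to \cite{Ye} for locally measurable operators, and to \cite{LSZ} for Calkin spaces.

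\subsection{Locally measurable operators and bimodules}

We denote the centre of $\cM$ by $\cZ$, the support and range projections of $X$ by $s(X)$ and $r(X)$, and spectral projections by $\chi(X>\lambda)$ and similar symbols. A closed densely defined operator $X$ affiliated with $\cM$ is \emph{locally measurable} if there are central projections $z_m\uparrow\one$ such that each $z_m\chi(|X|>m)$ is finite. With strong sums and products, these operators form the $*$-algebra $LS(\cM)$. Two of them coincide if they have the same matrix entries with respect to a partition of $\one$ into projections. Infinite sums of operators lying in mutually orthogonal corners are understood as direct sums.

A bimodule $E$ is closed under adjoints and absolute values. If $0\le Y\le X$, then $Y=AXA^*$ for a contraction $A\in\cM$. Integrating over $\lambda$, we see that for $0\le X\in E$ and a positive self-adjoint $Y$ affiliated with $\cM$,
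\begin{equation}\label{order}
\chi(Y>\lambda)\le\chi(X>\lambda)\ \text{ for all }\lambda>0\quad\Longrightarrow\quad Y\in E .
\end{equation}
For bimodules $E,F$ we write $EF$ and $[E,F]$ for the linear spans of the operators $YZ$ and $[Y,Z]=YZ-ZY$, respectively, with $Y\in E$, $Z\in F$. Since unitaries span $\cM$, the traces on $E$ are the linear functionals vanishing on $[E,\cM]$.

A projection has \emph{countable rank} if it is the supremum of a sequence of finite projections. This class is closed under countable suprema and centrally orthogonal sums. It is hereditary for $\precsim$, since $q\le\bigvee p_i$ implies $q=\bigvee r(qp_i)$. Hence every projection $p$ has a largest central summand $p^c$ of countable rank. An operator has countable rank if its support does, and such operators form a bimodule. All projections have countable rank if $\cM$ is semifinite and $\sigma$-finite, and only $0$ does if $\cM$ is of type III. We count $0$ as a properly infinite projection.

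\subsection{Centre-valued singular values}

Unless stated otherwise, $\cM$ is from now on of type I or of type II. Write $\cZ=L_\infty(\Omega)$ for a localisable measure space $\Omega$. Let $L_0$ be the order complete algebra of almost everywhere finite measurable functions on $\Omega$, regarded as central elements of $LS(\cM)$. Relations between functions hold almost everywhere.

Fix a faithful normal semifinite extended centre-valued trace $T$ \cite[Theorem V.2.34]{Ta} and put $d=T(\one)$. In type I we normalise $T$ so that $T(p)$ is the central support of $p$ for every abelian projection $p$. Then $T$ is $\Z_+\cup\{\infty\}$-valued on projections. We use two standard facts of dimension theory.
\begin{itemize}
\item[(T1)] A projection $p$ is finite if and only if $T(p)\in L_0$. In this case $T(p)\le T(q)$ implies $p\precsim q$.
\item[(T2)] Let $a\in L_0$ and $0\le a\le T(q)$, with $a$ integer-valued in type I. Then $T(p)=a$ for some projection $p\le q$.
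\end{itemize}

Put $\rk X=T(s(X))$. This rank is subadditive, invariant under adjoints, and does not increase under multiplication. Call $X$ \emph{centrally bounded} if $|X|\le a$ for some $a\in L_0$, and let $\zn X$ be the least such $a$. Then $X=\zn X A$ for a contraction $A\in\cM$. If $X$ is centrally bounded and $\rk X\in L_0$, then $T(X)\in L_0$ is defined, and
\begin{equation}\label{Tbound}
|T(X)|\le\zn X\rk X,\qquad T(XY)=T(YX)\quad\text{for centrally bounded }Y .
\end{equation}
For $0\le a\in L_0$ we put $\chi(|X|>a)=s((|X|-a)_+)$. The next lemma is the centre-valued form of a familiar description of singular values \cite{FK}.

\begin{lem}\label{mu}
Let $X\in LS(\cM)$ and $t>0$; in type I we also allow $t=0$. There is a least $0\le a\in L_0$ with $T(\chi(|X|>a))\le t$. Denoting it by $\mu(t,X)$, we have
$$\mu(t,X)=\min\{\zn{X-W}:\ \rk W\le t,\ X-W\text{ is centrally bounded}\}.$$
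\end{lem}

\begin{proof}
Local measurability gives $T(\chi(|X|>m))\downarrow0$ as $m\to\infty$. Pasting constants, we obtain an admissible $a$. The admissible functions are closed under pointwise minima and, by normality, under decreasing infima. So there is a least one.

The operator $W=X\chi(|X|>\mu(t,X))$ satisfies $\rk W\le t$ and $\zn{X-W}\le\mu(t,X)$. Conversely, let $\rk W\le t$ and $\zn{X-W}=a$. Put $q=\chi(|X|>a)\wedge(\one-s(W))$. Since $Xq=(X-W)q$, we have $q|X|^2q\le a^2q$, which forces $q=0$. Hence $\chi(|X|>a)\precsim s(W)$, and $a$ is admissible.
\end{proof}

We put
$$
\I=\Z_+,\quad t_n=\max\{2^n-1,0\}\quad\text{in type I};\qquad
\I=\Z,\quad t_n=2^n\quad\text{in type II}.
$$
In both cases $2t_{n-1}\le t_n\le2^n$, and $t_n=\sum_{m\in\I,\,m<n}2^m$. Define
$$\Phi_nX=\mu(t_n,X)\quad(n\in\Z),\qquad \Phi X=\{\Phi_nX\}_{n\in\I}.$$
In type I, $\Phi_nX=\Phi_0X=\zn X$ for $n<0$. By Lemma~\ref{mu}, $\Phi(AXB)\le\|A\|\|B\|\Phi X$ for $A,B\in\cM$, and
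\begin{equation}\label{Phi}
\Phi_n(X+Y)\le\Phi_{n-1}X+\Phi_{n-1}Y,\qquad \Phi_n(XY)\le\Phi_{n-1}X\cdot\Phi_{n-1}Y .
\end{equation}

\subsection{Commutators of bounded operators}

\begin{thm}[{\cite{FH}, \cite[Theorem 1.1]{Wang}}]\label{finite}
There are absolute constants $\nu$ and $K$ with the following property. In any finite von Neumann algebra, every contraction with zero centre-valued trace is a sum of $\nu$ commutators $[B,C]$ with $\|B\|,\|C\|\le K$. One can take $\nu=10$ by \cite{FH}, and $\nu=1$ by \cite{Wang}.
\end{thm}

The properly infinite counterpart is an argument of Halmos \cite{Hal}.

\begin{lem}\label{halmos}
Every contraction $A$ in a properly infinite von Neumann algebra is a sum of two commutators of elements of norm at most $2$.
\end{lem}

\begin{proof}
Let $v$ be an isometry. Put $q=\one-vv^*$ and $C=\sum_{k\ge0}v^kqAqv^{*k}$, a block diagonal contraction. Then
$$[v,\,v^*Aq-Cv^*]=(\one-q)Aq+C-vCv^*=Aq .$$
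Apply this to two isometries with $v_1v_1^*+v_2v_2^*=\one$ and add the results.
\end{proof}

\section{Pietsch correspondence for bimodules}\label{sec_spaces}

\subsection{Shift-monotone spaces of centre-valued sequences}

For a sequence $x=\{x_n\}_{n\in\I}$ in $L_0$, put
$$o_n(x)=\sup_{m\ge n}|x_m|,\qquad o(x)=\{o_n(x)\}_{n\in\I},\qquad (S_+x)_n=x_{n-1},$$
where $x_{-1}=0$ in type I. Let $S_\cM(\I)$ consist of those $x$ for which every $o_n(x)$ lies in $L_0$ and, for some integer $k\ge0$,
\begin{equation}\label{room}
x_n=0\quad\text{on the set }\{d<2^{n-k}\},\qquad n\in\I .
\end{equation}
Condition \eqref{room} is void if $\cM$ is properly infinite.

\begin{defn}
A linear subspace $V\subset S_\cM(\I)$ is \emph{shift-monotone} if $S_+V\subset V$ and if $y\in V$, $o(x)\le o(y)$ imply $x\in V$.
\end{defn}

For a bimodule $E$ we define
$$
E(\I)=\big\{x:\ \text{there are }X\in E,\ k\ge0\text{ with }|x_n|\le\Phi_{n-k}X\text{ for all }n\in\I\big\}.
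$$

\begin{lem}\label{EI}
$E(\I)$ is the smallest shift-monotone space containing $\Phi X$ for all $X\in E$.
\end{lem}

\begin{proof}
The sequence $\Phi X$ is decreasing and $\Phi_nX=0$ on $\{d\le t_n\}$, so $E(\I)\subset S_\cM(\I)$. The set $E(\I)$ is linear because $\Phi X+\Phi Y\le2\Phi(|X|+|Y|)$. It is then shift-monotone by its definition. Minimality follows from $\{\Phi_{n-k}X\}_{n\in\I}=o(S_+^k\Phi X)$.
\end{proof}

\subsection{Block diagonal operators}

The following lemma is our means of producing elements of a bimodule.

\begin{lem}\label{diag}
Let $x\in E(\I)$, and let $e_n$, $n\in\I$, be mutually orthogonal projections with $T(e_n)\le C2^n$ for a constant $C$. If $A_n=e_nA_ne_n$ and $\zn{A_n}\le|x_n|$, then $\sum_nA_n\in E$.
\end{lem}

\begin{proof}
Choose $0\le X\in E$ and $k$ with $|x_n|\le\Phi_{n-k}X$. The operator $\sum A_n$ is the product of a block diagonal contraction and $\sum(\Phi_{n-k}X)e_n$, so it suffices to treat the latter. Replace $e_n$ by $e_{n+k}$, except that in type I we replace $e_0$ by $e_0+\dots+e_k$. Enlarging $C$ to a suitable integer, we may thus assume $k=0$. Put $y_n=\Phi_nX$ and $z_n=s(y_n)$. We may also assume $e_n\le z_n$.

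Let $q_n=z_n\chi(X>y_n/2)$. Minimality of $y_n$ gives $T(q_n)>t_n$ on $\{y_n>0\}$. Hence $T(q_n)\ge2^nz_n$ in both types. By (T2), choose $h_n\le q_n$ with $T(h_n)=2^nz_n$, and put
$$f_n=h_n\wedge\Big(\one-\bigvee_{m\le n-2}h_m\Big).$$
Then $f_nf_m=0$ for $|n-m|\ge2$. Since $h_n-f_n\precsim\bigvee_{m\le n-2}h_m$, we also have $T(f_n)\ge2^{n-1}z_n$.

Let $J$ be the set of even or the set of odd indices, and let $Y=\sum_{n\in J}y_nf_n$. For $\lambda>0$,
$$\chi(Y>\lambda)=\sum_{n\in J}\chi(y_n>\lambda)f_n\le\chi(2X>\lambda),$$
so $Y\in E$ by \eqref{order}. By (T2), each $e_n$ is a sum of $2C$ orthogonal projections $e_{n,i}$ with $T(e_{n,i})\le T(f_n)$. By (T1), for each $i$ there is a partial isometry $U_i$ carrying $e_{n,i}$ under $f_n$ for all $n\in J$. Therefore
\begin{equation}\label{compare}
\sum_{n\in J}y_ne_{n,i}=U_i^*YU_i\in E .
\end{equation}
It remains to sum over $i$ and over the two choices of $J$.
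\end{proof}

\begin{lem}\label{flag}
There is a projection $P$ of countable rank with $T(P)=d$. For every such $P$ there are projections $G_n\uparrow P$, $n\in\I$, with $T(G_n)=\min\{t_n,d\}$.
\end{lem}

\begin{proof}
Let $q$ be a projection and let $0\le a_n\in L_0$ be increasing, and integer-valued in type I. Applying (T2) upwards and downwards from $n=0$, we get increasing projections $q_n\le q$ with $T(q_n)=\min\{a_n,T(q)\}$. For $q=\one$ and $a_n=t_n$, the projection $\bigvee q_n$ proves the first claim.

For the second claim, write $P=\sum_{i\ge1}p_i$ with orthogonal finite $p_i$. Apply the construction to $q=p_i$ and $a_n=(t_n-\sum_{l<i}T(p_l))_+$, and sum over $i$.
\end{proof}

Define a function $N:\Omega\to\I\cup\{\infty\}$ by $N=\sup\{n\in\I:t_{n+1}\le d\}$. Cutting the differences $G_{n+1}-G_n$ by the central projections $\chi_{\{n\le N\}}$, we obtain mutually orthogonal projections $D_n$ with $T(D_n)=2^n\chi_{\{n\le N\}}$. We fix them and define the diagonal operator
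$$\cD x=\sum_{n\in\I}x_nD_n,\qquad x\in S_\cM(\I).$$
It is locally measurable, being centrally bounded off a finite projection. Where $N$ is finite we have $d<2^{N+2}$. So \eqref{room} implies
\begin{equation}\label{room2}
x_n=0\quad\text{on the set }\{n>N+k+1\}.
\end{equation}

\begin{lem}\label{D}
Let $x=o(x)\in S_\cM(\I)$ satisfy \eqref{room}. Then $\Phi_n\cD x\le x_n\le\Phi_{n-k-1}\cD x$ for $n\in\I$. Consequently, $y\in S_\cM(\I)$ belongs to $E(\I)$ if and only if $\cD o(y)\in E$.
\end{lem}

\begin{proof}
The operator $\sum_{m<n}x_mD_m$ has rank at most $t_n$, so $\Phi_n\cD x\le x_n$ by Lemma~\ref{mu}. On $\{n\le N\}$ equality holds: there $\cD x\ge x_n\sum_{m\le n}D_m$, and this projection has trace $t_{n+1}>t_n$. Where $x_n\ne0$, we have $n-k-1\le N$ by \eqref{room2}. Hence $x_n\le x_{n-k-1}=\Phi_{n-k-1}\cD x$ there, a negative index being replaced by $0$ in type I. The last assertion follows from this inequality and Lemma~\ref{diag}.
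\end{proof}

\begin{lem}\label{prod}
For bimodules $E$ and $F$, a sequence $x$ belongs to $(EF)(\I)$ if and only if $|x|\le yz$ for some positive $y\in E(\I)$ and $z\in F(\I)$.
\end{lem}

\begin{proof}
If $X=\sum_{i=1}^mY_iZ_i$, then \eqref{Phi} gives
$$\Phi_nX\le m\,\Phi_{n-m}\Big(\sum_i|Y_i|\Big)\,\Phi_{n-m}\Big(\sum_i|Z_i|\Big).$$
This proves necessity. For sufficiency, note that $\cD(o(y)o(z))=\cD o(y)\,\cD o(z)\in EF$ and apply Lemma~\ref{D}.
\end{proof}

\subsection{Tridiagonal form and the correspondence}

\begin{lem}\label{tri}
Let $P$ be a projection of countable rank with $T(P)=d$, and let $X=PXP\in LS(\cM)$. There are projections $P_j\uparrow P$, $j\in\I$, with $P_0=0$ in type I, such that the following hold for $e_j=P_{j+1}-P_j$:
\begin{enumerate}
\item[(i)] $T(P_j)\le6\cdot8^j$;
\item[(ii)] $T(e_j)\ge8^j$ on $\{d\ge t_{3j+3}\}$, and $P_{j+1}=\one$ on $\{d<t_{3j+3}\}$;
\item[(iii)] $\zn{X(\one-P_j)}\le\Phi_{3j}X$;
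\item[(iv)] $e_iXe_j=0$ whenever $|i-j|\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $G_n\uparrow P$ from Lemma~\ref{flag}, and put
$$Q_i=G_{3i}\vee\chi(|X|>\Phi_{3i}X),\qquad P_j=\bigvee_{i\le j}\ \bigvee_{w}\ r(wQ_i).$$
Here $w$ runs over the words in $X$ and $X^*$ of length at most $j-i$, including the empty word. Then $G_{3j}\le Q_j\le P_j\le P$. This gives $P_j\uparrow P$ and (iii). In type I, $Q_0=0$.

We have $T(Q_i)\le2\cdot8^i$, and there are fewer than $2^{m+1}$ words of length at most $m$. Hence
$$T(P_j)\le\sum_{m\ge0}2^{m+2}8^{j-m}=\tfrac{16}3\,8^j,$$
which proves (i). On $\{d\ge t_{3j+3}\}$ we have $T(P_{j+1})\ge t_{3j+3}\ge7\cdot8^j$, so $T(e_j)\ge8^j$. On the complement, $T(G_{3j+3})=d<\infty$, so $G_{3j+3}=\one$ there. This proves (ii). Finally, $r(XP_j)\vee r(X^*P_j)\le P_{j+1}$, which gives (iv).
\end{proof}

In the situation of Lemma~\ref{tri} we have $\sum_je_j=P$. We use the notation
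\begin{equation}\label{hooks}
\begin{gathered}
g_j=e_j+e_{j+1},\qquad R_j=(\one-P_j)X(\one-P_j),\\
H_j=R_j-R_{j+1}=e_jXe_j+e_jXe_{j+1}+e_{j+1}Xe_j .
\end{gathered}
\end{equation}
Thus $H_j=g_jH_jg_j$, $\zn{H_j}\le2\Phi_{3j}X$ and $T(g_j)\le6\cdot8^{j+2}$. The projections $g_j$ with $j$ of a fixed parity are mutually orthogonal. We apply Lemma~\ref{diag} to such a family by placing $g_j$ at the index $n=3j$.

\begin{thm}[Pietsch correspondence for bimodules]\label{spaces}
Let $\cM$ be of type I or II.
\begin{enumerate}
\item[(i)] An operator $X$ of countable rank belongs to a bimodule $E$ if and only if $\Phi X\in E(\I)$.
\item[(ii)] The rule $E\mapsto E(\I)$ is a bijection from the bimodules consisting of operators of countable rank onto the shift-monotone subspaces of $S_\cM(\I)$.
\end{enumerate}
In particular, if $\cM$ is $\sigma$-finite, this rule classifies all bimodules.
\end{thm}

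\begin{proof}
(i) Necessity is clear. Let $\Phi X\in E(\I)$, and choose $P\ge s(X)\vee r(X)$ of countable rank with $T(P)=d$. By Lemma~\ref{diag}, both $\sum_{j\text{ even}}H_j$ and $\sum_{j\text{ odd}}H_j$ lie in $E$. Comparing matrix entries shows that their sum is $X$.

(ii) Injectivity follows from (i). Given a shift-monotone space $V$, let $E$ be the set of operators $X$ of countable rank with $\Phi X\in V$. It is a bimodule by \eqref{Phi}, and $E(\I)\subset V$ by Lemma~\ref{EI}. If $x\in V$, then Lemma~\ref{D} gives first $\cD o(x)\in E$ and then $x\in E(\I)$.
\end{proof}

\begin{rem}
The restriction in (ii) is necessary. If $\one$ does not have countable rank, then $\cM$ and its proper ideal of operators of countable rank have the same sequence space, by Lemma~\ref{D}. No such restriction will be needed for traces.
\end{rem}

\section{Construction of traces}\label{sec_traces}

\subsection{Dyadic approximations}

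\begin{defn}
A \emph{dyadic approximation} of $X\in E$ is a sequence $\{X_n\}_{n\in\I}$ in $LS(\cM)$ such that $\rk X_n\le Ct_n$ for a constant $C$, each $X-X_n$ is centrally bounded, and $\{\zn{X-X_n}\}_{n\in\I}\in E(\I)$.
\end{defn}

No convergence is required. In type I we necessarily have $X_0=0$. Every $X\in E$ has a dyadic approximation, namely
\begin{equation}\label{canon}
X_n=X\chi(|X|>\Phi_nX).
\end{equation}
Write $[x]$ for the class of $x$ in $E(\I)/(1-\frac12S_+)E(\I)$, and put
$$\Lambda X=\Big[\big\{2^{-n}T(X_{n+1}-X_n)\big\}_{n\in\I}\Big].$$
For $x\in S_\cM(\I)$ we define $\tilde x$, pointwise on $\Omega$, by
$$
\tilde x_n=x_n\ \ (n<N),\qquad \tilde x_N=\sum_{m\ge N}2^{m-N}x_m,\qquad \tilde x_n=0\ \ (n>N).
$$
The sum is finite by \eqref{room2}. If $\cM$ is properly infinite, then $\tilde x=x$.

\begin{lem}\label{Lambda}
The map $\Lambda:E\to E(\I)/(1-\frac12S_+)E(\I)$ is well defined, linear and surjective. For $x\in E(\I)$ we have $\cD\tilde x\in E$ and $\Lambda\cD\tilde x=[x]$.
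\end{lem}

\begin{proof}
By \eqref{Tbound},
$$2^{-n}|T(X_{n+1}-X_n)|\le3C\big(\zn{X-X_n}+\zn{X-X_{n+1}}\big),$$
so the sequence defining $\Lambda X$ lies in $E(\I)$. Let $\{X_n'\}$ be another dyadic approximation, and put $b_n=2^{-n}T(X_{n+1}-X'_{n+1})$. Again \eqref{Tbound} gives $b\in E(\I)$, and the two defining sequences differ by $b-\frac12S_+b$. Thus $\Lambda$ is well defined. It is linear because linear combinations of dyadic approximations are dyadic approximations.

Let $x\in E(\I)$ satisfy \eqref{room}. Put $b_n=-\sum_{m>n}2^{m-n}x_m$ on $\{n\ge N\}$ and $b_n=0$ elsewhere. Then $x-\tilde x=b-\frac12S_+b$, and $|b|\le2^{k+2}o(x)$ by \eqref{room2}. Hence $\tilde x\in E(\I)$ and $[\tilde x]=[x]$. By Lemma~\ref{diag}, $\cD\tilde x\in E$. The operators $\sum_{m<n}\tilde x_mD_m$ form a dyadic approximation of it, and $T(\tilde x_nD_n)=2^n\tilde x_n$. Therefore $\Lambda\cD\tilde x=[\tilde x]$.
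\end{proof}

\begin{lem}\label{vanish}
The map $\Lambda$ of the bimodule $EF$ vanishes on $[E,F]$.
\end{lem}

\begin{proof}
Let $\{Y_n\}$ and $\{Z_n\}$ be dyadic approximations of $Y\in E$ and $Z\in F$. Put $\xi_n=Y-Y_n$ and $\eta_n=Z-Z_n$. By Lemma~\ref{prod}, the operators
$$W_n=[Y,Z]-[\xi_n,\eta_n]=[Y_n,Z]+[\xi_n,Z_n]$$
form a dyadic approximation of $[Y,Z]$ in $EF$. Moreover,
$$W_{n+1}-W_n=[\xi_n-\xi_{n+1},\eta_n]+[\xi_{n+1},\eta_n-\eta_{n+1}].$$
Both terms have zero trace by \eqref{Tbound}.
\end{proof}

\subsection{Sums of commutators}

We now prove the converse of Lemma~\ref{vanish}. The first step deals with operators of countable rank.

\begin{lem}\label{blocks}
Let $P$ and $X$ be as in Lemma~\ref{tri}, with $X\in E$ and $\Lambda X=0$. There are $0\le x\in E(\I)$ and operators $B_j=g_jB_jg_j$ such that
$$X=\sum_{j\text{ even}}B_j+\sum_{j\text{ odd}}B_j,\qquad T(B_j)=0,\qquad \zn{B_j}\le x_{3j}.$$
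\end{lem}

\begin{proof}
We use the notation \eqref{hooks}. By Lemma~\ref{tri}(i),(iii), the operators $X_n=X-R_{\lfloor n/3\rfloor}$ form a dyadic approximation of $X$. Since $\Lambda X=0$, there is $b\in E(\I)$ with
$$T(X_{n+1}-X_n)=2^nb_n-2^{n-1}b_{n-1},\qquad n\in\I,$$
where $b_{-1}=0$ in type I. Put $s_j=2^{3j-1}b_{3j-1}$. Summing over $n=3j,3j+1,3j+2$, we get
$$T(H_j)=s_{j+1}-s_j .$$

We claim that $s_j=c_jT(e_j)$ for some $c_j\in L_0$ with $|c_j|\le|b_{3j-1}|+\Phi_{3j}X$. On $\{d\ge t_{3j+3}\}$ this follows from $T(e_j)\ge8^j$. On the complement $P_{j+1}=\one$. There $H_i=0$ for $i>j$, and so $s_{j+1}=s_{j+2}=\cdots$. Since $d$ is finite on this set, condition \eqref{room} for $b$ shows that the common value is $0$. Thus $s_j=-T(e_jXe_j)$ there, and $|s_j|\le\Phi_{3j}X\cdot T(e_j)$. This proves the claim. In type I we take $c_0=0$.

Now put
$$B_j=H_j+c_je_j-c_{j+1}e_{j+1}.$$
Then $T(B_j)=0$, and $\zn{B_j}\le x_{3j}$ for $x=4\Phi X+2o(S_+b)$. The two block diagonal sums lie in $E$ by Lemma~\ref{diag}. The terms $c_je_j$ cancel when these sums are added, so the result has the same matrix entries as $X$.
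\end{proof}

The second step removes the part of uncountable rank. Here $\cM$ may be of any type.

\begin{lem}\label{split}
Let $\cM$ be any von Neumann algebra, let $X\in EF$, and let $P'$ be a projection of countable rank. There is a projection $P\ge P'$ of countable rank, commuting with $X$, such that $X(\one-P)$ is a sum of two commutators $[Y,Z]$ with $Y\in(\one-P)E(\one-P)$ and $Z\in(\one-P)F(\one-P)$.
\end{lem}

\begin{proof}
Write $X=\sum_{i=1}^mY_iZ_i$, and put $A=\sum|Y_i|\in E$ and $B=\sum|Z_i|\in F$. Call a projection \emph{reducing} if it commutes with all $Y_i$ and $Z_i$. For a projection $p$, let $\overline p=\bigvee_wr(wp)$, where $w$ runs over all words in the $Y_i,Z_i$ and their adjoints. This is the least reducing projection above $p$. It is a countable supremum of projections $\precsim p$. Hence $\overline p$ has countable rank if $p$ does, and $\overline p\precsim p$ if $p$ is properly infinite. If $q$ is reducing and commutes with $p$, then $q$ commutes with $\overline p$ and $\overline{pq}=\overline p\,q$.

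For $j,k\in\Z$ put
$$u_j=\overline{\chi(A>2^j)},\qquad v_k=\overline{\chi(B>2^k)},\qquad w_{jk}=(u_j-u_{j+1})(v_k-v_{k+1}).$$
Reducing projections commute with $A$ and $B$, hence with all $u_j$ and $v_k$. In particular, the $w_{jk}$ are mutually orthogonal reducing projections.

Let $\mathcal P$ be the countable family of all the projections $w_{jk}$, $\chi(2^j<A\le2^{j+1})$ and $\chi(2^k<B\le2^{k+1})$. Put
$$P=\overline{P'\vee\textstyle\bigvee_{p\in\mathcal P}p^c}.$$
This projection is reducing, has countable rank, and commutes with every $p\in\mathcal P$. Moreover, each $p(\one-P)$ is properly infinite. Indeed, suppose that $zp(\one-P)$ is finite for a central projection $z$. Then $zp$ has countable rank, so $zp\le p^c\le P$ and $zp(\one-P)=0$.

Multiply all the operators and projections above by $\one-P$, keeping their names. The members of $\mathcal P$ are now properly infinite. So is $\chi(A>2^j)$, and therefore $u_j\precsim\chi(A>2^j)$. There are central projections $z_l\uparrow\one$ such that $z_l\chi(A>2^j)$ is finite, hence zero, for $2^j\ge l$. It follows that $\bigwedge_ju_j=0$, and similarly $\bigwedge_kv_k=0$. Since $\bigvee u_j\ge s(A)$ and $\bigvee v_k\ge s(B)$, we obtain
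$$X=\sum_{j,k}Xw_{jk},\qquad\|Xw_{jk}\|\le4m\,2^{j+k}.$$

We claim that $\hat A=\sum_j2^j(u_j-u_{j+1})$ belongs to $E$. Split each $a_i=\chi(2^i<A\le2^{i+1})$ into orthogonal projections $a_{ij}\sim a_i$, $j\in\Z$, and put $f_j=\sum_{i\ge j}a_{ij}$. The $f_j$ are mutually orthogonal and $f_j\le\chi(A>2^j)$, so $\sum2^jf_j\in E$ by \eqref{order}. Also $u_j-u_{j+1}\precsim\chi(A>2^j)\sim f_j$. Hence $\hat A=U^*(\sum2^jf_j)U$ for a partial isometry $U$, which proves the claim. In the same way, $\hat B=\sum_k2^k(v_k-v_{k+1})\in F$.

By Lemma~\ref{halmos}, $2^{-j-k}Xw_{jk}$ is a sum of two commutators of elements of $w_{jk}\cM w_{jk}$, with norms bounded independently of $j$ and $k$. Taking direct sums, we get $C_1,C_1',C_2,C_2'\in\cM$ with
$$X=[\hat AC_1,\hat BC_1']+[\hat AC_2,\hat BC_2'].\qedhere$$
\end{proof}

\begin{thm}\label{comm}
Let $\cM$ be an arbitrary von Neumann algebra and let $E,F\subset LS(\cM)$ be bimodules. Then $[E,F]=[EF,\cM]$, and every element of this space has the form
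$$[Y_1,Z_1]+[Y_2,Z_2],\qquad Y_i\in E,\ Z_i\in F .$$
If $\cM$ is of type III, this space is $EF$. If $\cM$ is of type I or II, it is the kernel of $\Lambda$ on $EF$.
\end{thm}

\begin{proof}
We may treat the three types separately. In type III, Lemma~\ref{split} holds with $P=0$. It shows that $EF=[E,F]$, with two commutators.

Let $\cM$ be of type I or II, and let $X\in EF$ with $\Lambda X=0$. Apply Lemma~\ref{split} with a projection $P'$ such that $T(P')=d$. Then $X(\one-P)\in[E,F]$, so $\Lambda(XP)=0$ by Lemma~\ref{vanish}. Apply Lemma~\ref{blocks} to $XP$ in the bimodule $EF$. By Lemma~\ref{prod}, the resulting blocks satisfy $\zn{B_j}\le y_{3j}z_{3j}$ for some positive $y\in E(\I)$ and $z\in F(\I)$.

We can therefore write $B_j=y_{3j}z_{3j}A_j$, where $A_j\in g_j\cM g_j$ is a contraction with $T(A_j)=0$. The algebra $g_j\cM g_j$ is finite, and its centre-valued trace is $A\mapsto T(A)g_j/T(g_j)$. Theorem~\ref{finite} gives
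$$A_j=\sum_{l=1}^\nu[C_{jl},C'_{jl}],\qquad C_{jl},C'_{jl}\in g_j\cM g_j,\quad\|C_{jl}\|,\|C'_{jl}\|\le K .$$
Let $J$ be the set of even or the set of odd indices. Then
$$\sum_{j\in J}B_j=\sum_{l=1}^\nu\Big[\sum_{j\in J}y_{3j}C_{jl},\ \sum_{j\in J}z_{3j}C'_{jl}\Big].$$
By Lemma~\ref{diag}, the entries of these commutators lie in $PEP$ and $PFP$, respectively. So $XP$ is a sum of $2\nu$ commutators in the corner of $P$. Commutators in orthogonal corners add up to a single commutator. Hence $X$ itself is a sum of $2\nu$ commutators of elements of $E$ and $F$, and we may take $\nu=1$.

Together with Lemma~\ref{vanish}, this proves $[E,F]=\ker\Lambda$. In every type, the description obtained for $[E,F]$ depends only on $EF$. Applying it to the pair $(EF,\cM)$ gives $[E,F]=[EF,\cM]$.
\end{proof}

\begin{rem}
One commutator does not suffice. The identity of $B(\ell_2)$ is a sum of two commutators by Lemma~\ref{halmos}, but it is not a commutator \cite{Wi}.
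\end{rem}

\subsection{The correspondence for traces}

A linear functional $\theta$ on $E(\I)$ is \emph{$\frac12S_+$-invariant} if $\theta\circ\frac12S_+=\theta$.

\begin{cor}[Pietsch correspondence for traces]\label{main}
Let $\cM$ be a von Neumann algebra and let $E\subset LS(\cM)$ be any bimodule. Every trace on $E$ vanishes on the type III summand. If $\cM$ is of type I or II, then $\Lambda$ induces an isomorphism
$$E/[E,\cM]\ \cong\ E(\I)\big/\big(1-\tfrac12S_+\big)E(\I).$$
The rule
$$\phi(X)=\theta\Big(\big\{2^{-n}T(X_{n+1}-X_n)\big\}_{n\in\I}\Big),\qquad X\in E,$$
where $\{X_n\}$ is any dyadic approximation of $X$, is a bijection from the $\frac12S_+$-invariant functionals $\theta$ on $E(\I)$ onto the traces $\phi$ on $E$. Its inverse is $\theta(x)=\phi(\cD\tilde x)$. The trace $\phi$ is positive if and only if $\theta$ is positive.
\end{cor}

\begin{proof}
The first assertion and the isomorphism follow from Theorem~\ref{comm} with $F=\cM$ and from Lemma~\ref{Lambda}. Passing to algebraic duals gives the bijection, and Lemma~\ref{Lambda} gives its inverse. If $X\ge0$, the approximation \eqref{canon} is increasing, so $\theta\ge0$ implies $\phi\ge0$. If $x\ge0$, then $\cD\tilde x\ge0$, which gives the converse.
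\end{proof}

\begin{rem}
As an illustration, let $E=L_p(\cM,\tau)$, and choose the measure on $\Omega$ so that $\tau=\int_\Omega T(\cdot)$. We have $\sum_n2^no_n(x)^p\le2\sum_n2^n|x_n|^p$. By Lemma~\ref{D} and \eqref{room2}, $E(\I)$ therefore consists of those $x\in S_\cM(\I)$ for which
$$\|x\|^p:=\sum_n2^n\int_\Omega|x_n|^p<\infty .$$
Here $\|S_+x\|=2^{1/p}\|x\|$. If $p>1$ and $\cM$ is properly infinite, then $1-\frac12S_+$ has the inverse $\sum_{i\ge0}2^{-i}S_+^i$. If $0<p<1$ and $\cM$ is of type II, it has the inverse $-\sum_{i\ge1}2^iS_+^{-i}$. In both cases, whatever the centre, $L_p(\cM,\tau)$ has no nonzero trace, and each of its elements is a sum of two commutators with bounded operators.
\end{rem}

\section{Pietsch correspondence for symmetric functionals}\label{sec_sym}

Let $\tau$ be a faithful normal semifinite trace on $\cM$, and let $\mu_\tau(X)$ be the usual singular value function of a $\tau$-measurable operator $X$. A \emph{Calkin space} is a linear space $E$ of $\tau$-measurable operators such that $X\in E$ and $\mu_\tau(Y)\le\mu_\tau(X)$ imply $Y\in E$. Let $Z_E$ be the span of the differences $X-Y$ with $0\le X,Y\in E$ and $\mu_\tau(X)=\mu_\tau(Y)$. A linear functional on $E$ is \emph{symmetric} if it vanishes on $Z_E$.

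Symmetric functionals are traces, so Corollary~\ref{main} represents all of them for every pair $(\cM,\tau)$. We now show that our argument also yields the scalar description of \cite{LU}, with no compactness assumption. For function spaces, a description of $Z_E$ in other terms is due to Figiel and Kalton \cite{FiK}.

Assume that $\cM$ is $\sigma$-finite, and either atomless or atomic with all minimal projections of trace $1$. In the preceding constructions, replace $L_0$, $T$ and $\zn\cdot$ by $\C$, $\tau$ and the operator norm. Replace $LS(\cM)$ by the $\tau$-measurable operators, and finite projections by projections of finite trace. Read ``atomless'' for ``type II'' and ``atomic'' for ``type I''. For a Calkin space $E$, this gives a scalar sequence space $E_\tau(\I)$ and a map $\Lambda_\tau$.

Property (T2) remains true, but the comparison statement in (T1) may fail. In Lemmas \ref{mu}, \ref{EI}--\ref{D}, \ref{tri}, \ref{Lambda} and \ref{blocks}, comparison is used only to prove \eqref{compare}. There $\tau(e_{n,i})\le\tau(f_n)$ gives $\mu_\tau(\sum_{n\in J}y_ne_{n,i})\le\mu_\tau(Y)$, which suffices for a Calkin space. So all these lemmas hold in the scalar setting.

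\begin{thm}\label{sym}
Let $(\cM,\tau)$ be as above and let $E$ be any Calkin space. Then $\ker\Lambda_\tau=Z_E$. Consequently,
$$\phi(X)=\theta\Big(\big\{2^{-n}\tau(X_{n+1}-X_n)\big\}_{n\in\I}\Big)$$
defines a bijection from the $\frac12S_+$-invariant functionals on $E_\tau(\I)$ onto the symmetric functionals on $E$.
\end{thm}

\begin{proof}
For $X\ge0$ and the approximation \eqref{canon}, the numbers $\tau(X_{n+1}-X_n)$ depend only on $\mu_\tau(X)$. Hence $Z_E\subset\ker\Lambda_\tau$.

Conversely, let $\Lambda_\tau X=0$, and apply Lemma~\ref{blocks} with $P=\one$. Taking real and imaginary parts, we reduce to an operator $B=\sum_{j\in J}B_j$, where $J$ has a fixed parity, $B_j=B_j^*\in g_j\cM g_j$, $\tau(B_j)=0$ and $\|B_j\|\le x_{3j}$.

Suppose that $\cM$ is atomless. Then $B_j=\iota(f)$ for a real function $f$ with mean zero and a trace-preserving normal unital embedding $\iota$ of $L_\infty(0,\tau(g_j))$ into $g_j\cM g_j$. This follows from \cite[Theorem 2.3.11]{LSZ} applied to $B_j+2\|B_j\|g_j$. Kwapie\'n's theorem, in the form proved in \cite[Theorem 0.1]{BBS}, gives $f=h\circ\alpha-h$ with $\alpha$ measure preserving, $h$ real and $\|h\|_\infty\le2\|f\|_\infty$.

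If $\cM$ is atomic, the same representation holds with a cyclic permutation $\alpha$ of the eigenvalues of $B_j$. Order them so that their partial sums are bounded by $\|B_j\|$, and let $h$ list these partial sums.

In both cases we may add a constant to $h$ and obtain $B_j=C_j-C_j'$. Here $C_j,C_j'\in g_j\cM g_j$ are positive, have the same distribution, and have norm at most $4x_{3j}$. By Lemma~\ref{diag}, $\sum_{j\in J}C_j$ and $\sum_{j\in J}C_j'$ belong to $E$. They have the same distribution, so $B\in Z_E$. The last assertion follows because $\Lambda_\tau$ is surjective.
\end{proof}

\begin{rem}
(i) The partial sums of a dyadic representation in the sense of \cite{LU} form a dyadic approximation. So for $\tau(\one)=\infty$ and $\tau$-compact $E$, the formula in Theorem~\ref{sym} is that of \cite[Corollary 4.10]{LU}.

(ii) Noncompact Calkin spaces can carry symmetric functionals, contrary to \cite[Remark 4.5]{LU}. Let $\cM=L_\infty(0,\infty)$ and $E=\{f:\mu_\tau(t,f)=O(1+t^{-1})\}$. Then $E_\tau(\Z)=\{x:x_n=O(1+2^{-n})\}$. Any Banach limit of $\{2^{-m}x_{-m}\}_{m\ge0}$ defines a nonzero $\frac12S_+$-invariant functional on this space. The resulting symmetric functionals are supported at zero, like those of \cite{GI}.

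(iii) When $\tau(\one)=1$, the index set cannot be cut down to $\Z_-$ with the truncated shift, as is done in \cite{LU}. Indeed, $1-\frac12S_+$ is invertible on $\ell_\infty(\Z_-)$, whereas $\tau$ is a nonzero symmetric functional on $\cM$. This is the reason for the free parameter $k$ in \eqref{room}. In our description, $\tau$ corresponds to $\theta(x)=\sum_n2^nx_n$.

(iv) Scalar sequences do not suffice for general $(\cM,\tau)$. On $\cM=\C^2$ with weights $\frac13$ and $\frac23$, every linear functional is symmetric. The associated scalar space consists of the bounded sequences on $\Z$ that vanish for large $n$, and its only $\frac12S_+$-invariant functionals are the multiples of $\sum_n2^nx_n$.
\end{rem}

\end{document}
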